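\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\disc}{disc}

\title{Poissonian Pair Correlation on Blocks and Schmidt's Discrepancy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Low discrepancy and Poissonian pair correlation (PPC) were recently shown to be compatible. We prove that they become incompatible once the first term of the sequence loses its special role. If almost all blocks of consecutive terms have PPC, then the mean of $ND_N^*/\log N$ tends to infinity. In particular, a stationary random sequence almost never has both properties. The result is sharp: PPC can hold uniformly on all blocks with any discrepancy order larger than $(\log N)/N$. We also determine the cost of Poissonian behaviour. Imposing it on all blocks up to $S$ mean spacings raises the optimal constant in Schmidt's theorem to the exact order $\log\log S$. For pairwise independent uniform points, the least possible expected discrepancy has the exact order $(\log N)(\log\log N)/N$.
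\end{abstract}

\maketitle

\section{Introduction}

Let $x=(x_n)_{n\ge1}$ be a sequence in $[0,1)$, which we also regard as the circle $\T$. Its uniformity in the sense of Weyl \cite{Weyl} is measured by the star discrepancy
\[
D_N^*=\sup_{0\le t\le1}\left|\frac{\sharp\{n\le N:x_n<t\}}N-t\right|.
\]
By Schmidt's theorem \cite{Schmidt}, no sequence has $ND_N^*=o(\log N)$. Those with $ND_N^*=O(\log N)$ are called low-discrepancy sequences; see \cite{KN} for the classical examples.

Randomness at the scale of the mean spacing is measured by pair correlation. For $M\ge0$, $N\ge1$ and $s>0$ let
\[
R_{M,N}(s)=\frac1N\,\sharp\left\{M<m\ne n\le M+N:\ \|x_m-x_n\|\le\frac sN\right\},
\]
where $\|\cdot\|$ is the distance on $\T$. The sequence has Poissonian pair correlation (PPC) if $R_{0,N}(s)\to2s$ for all $s>0$. This property implies uniform distribution \cite{ALP,GL}.

The classical low-discrepancy sequences fail to have PPC \cite{LS,BCM,Weiss}. This led to the speculation, recorded in \cite{Porath}, that low discrepancy forces too much rigidity for PPC to be possible. Porath \cite{Porath} and, independently, Tan, Zhang and Zhou \cite{TZZ} refuted it by constructing low-discrepancy sequences with PPC. The latter authors also realized many other discrepancy rates, and asked whether PPC is even compatible with the optimal constant in Schmidt's theorem.

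The two notions treat the index differently, however. A bound for $D_N^*$ constrains every block $x_{M+1},\dots,x_{M+N}$, because a block is the difference of two initial segments. PPC tests only one block of each length, although independent random points are Poissonian wherever the block starts. We show that the speculated rigidity is real when the blocks are treated alike, and we determine its strength.

We say that $x$ has \emph{uniform PPC} if $\sup_{M\ge0}|R_{M,N}(s)-2s|\to0$ as $N\to\infty$, for all $s>0$. This is related to PPC as well-distribution is to uniform distribution. Much less demandingly, $x$ has \emph{PPC on almost all blocks} if for all $s,\varepsilon>0$
\begin{equation}\label{eq:aa}
\frac1{K2^K}\,\sharp\left\{(b,M):1\le b\le K,\ 0\le M<2^K,\ |R_{M,2^b}(s)-2s|>\varepsilon\right\}\to0
\end{equation}
as $K\to\infty$. Finally, $x$ is \emph{$S$-Poissonian} if
\[
\limsup_{N\to\infty}\ \sup_{M\ge0}|R_{M,N}(s)-2s|\le\frac1S\qquad(0<s\le S).
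\]

We write $\lambda$ for Lebesgue measure on $\T$. Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless a subscript shows otherwise. We prove four theorems.

\begin{theorem}\label{thm:incompatible}
If $x$ has PPC on almost all blocks, then
\[
\frac1{N\log N}\sum_{n\le N}nD_n^*\to\infty\qquad(N\to\infty).
\]
If \eqref{eq:aa} holds along one subsequence of $K$ for all $s,\varepsilon>0$, then the upper limit is infinite. In either case $x$ is not a low-discrepancy sequence.
\end{theorem}

\begin{theorem}\label{thm:uniform}
For every $\omega:\mathbb N\to[1,\infty)$ with $\omega(N)\to\infty$ there is a sequence with uniform PPC such that
\[
ND_N^*(x_{M+1},\dots,x_{M+N})\ll\omega(N)\log N\qquad(M\ge0,\ N\ge2).
\]
\end{theorem}

\begin{theorem}\label{thm:range}
Let $c(S)$ be the infimum of $\limsup_{N}ND_N^*/\log N$ over all $S$-Poissonian sequences. Then $c(S)\asymp\log\log S$ for all sufficiently large $S$.
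\end{theorem}

The probabilistic counterpart of PPC on all blocks is pairwise independence. The standard example is $(\{n\alpha+\beta\})$ with $\alpha,\beta$ independent and uniform. For it, the Erd\H os--Tur\'an inequality gives $\E[ND_N^*]\ll(\log N)^2$. The optimal order lies strictly between this bound and Schmidt's.

\begin{theorem}\label{thm:pairwise}
Let $X_1,X_2,\dots$ be pairwise independent and uniform on $[0,1)$. For all $N$ larger than an absolute constant,
\[
\frac1N\sum_{n\le N}\E[nD_n^*]\gg\log N\log\log N.
\]
Conversely, there is such a sequence with
\[
\E\Bigl[\max_{n\le N}nD_n^*\Bigr]\ll\log N\log\log N\qquad(N\ge3).
\]
It can be chosen to be a low-discrepancy sequence almost surely.
\end{theorem}

Theorem~\ref{thm:incompatible} has the following consequence for dynamically generated sequences.

\begin{corollary}
A stationary random sequence in $[0,1)$ has probability zero of having both low discrepancy and PPC. In particular, if a map of $[0,1)$ preserves a probability measure, then almost none of its orbits has both properties.
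\end{corollary}

\begin{proof}
If $x$ has PPC, then only $O_s(\sqrt N)$ of its first $N$ terms lie within $s/N$ of $x_1$, so $(x_{n+1})$ has PPC too. The event that PPC holds is therefore shift-invariant up to a null set. If it has positive probability, condition on it; the sequence remains stationary. Then $\PP(|R_{M,2^b}(s)-2s|>\varepsilon)$ does not depend on $M$ and tends to $0$ as $b\to\infty$. Thus the left side of \eqref{eq:aa} tends to $0$ in mean. Along a subsequence of $K$ it tends to $0$ almost surely for all rational $s,\varepsilon$, hence for all $s,\varepsilon$. Now apply Theorem~\ref{thm:incompatible}.
\end{proof}

All the lower bounds follow from one inequality, valid for every sequence. Poissonian behaviour means that the number of points in an arc with expected count $A$ has variance about $A$. A priori this variance could come from very rare, very dense clusters, which would hardly affect the mean discrepancy. We exclude this by noting that a dense cluster is seen by boxes of many shapes, and so would create too much variance at the scale $A^{300}$. The remaining fluctuations are charged to the discrepancy, and widely separated values of $A$ are charged disjoint parts of it. This last step starts from the comparison of maxima over adjacent windows used in \cite{Schmidt,TW,Larcher}.

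For the upper bounds we combine Owen's scrambling \cite{Owen} with a random permutation of the digit positions. Pairwise independence then becomes a linear system, which we solve by a fractional tiling of a quadrant by triangles.

Section~\ref{sec:variance} proves the basic inequality and Section~\ref{sec:lower} derives the lower bounds. Sections~\ref{sec:pairwise}--\ref{sec:uniform} contain the constructions for Theorems~\ref{thm:pairwise}, \ref{thm:range} and~\ref{thm:uniform}, in that order. Section~\ref{sec:constants} returns to optimal constants.

\section{Number variance and mean discrepancy}\label{sec:variance}

In this section $x$ is arbitrary. Let $N=2^K$ and $A=2^i$, where
\begin{equation}\label{eq:param}
4\mid K,\qquad 4\mid i,\qquad i\ge5000,\qquad A^{3000}\le N,
\end{equation}
and put $B=2A^{300}$. For the block $J=J(M,b)=\{M+1,\dots,M+2^b\}$ write $R_J=R_{M,2^b}$. We use the two families
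\begin{align*}
\cB&=\{J(M,b):N\le M<2N,\ K/4<b\le K/2\},\\
\cB'&=\{J(M,b):0\le M<2N,\ K/4<b\le 3K/4\}.
\end{align*}
Thus $|\cB'|=4|\cB|=KN$. For $0<\mu\le|J|/2$ let $Z_J(y,\mu)$ be the number of $n\in J$ for which $x_n$ lies in the arc $[y,y+\mu/|J|)$. Its mean over $y\in\T$ is $\mu$. Define
\begin{gather*}
P_J(\mu)=\frac1\mu\int Z_J(y,\mu)(Z_J(y,\mu)-1)\dd y,\qquad
V_J(\mu)=\frac1\mu\int(Z_J(y,\mu)-\mu)^2\dd y,\\
W_J(A)=\frac1A\int(Z_J(y,A)-A)^2\,\1_{\{Z_J(y,A)<B\}}\dd y .
\end{gather*}
Counting pairs gives
\begin{equation}\label{eq:PV}
P_J(\mu)=\frac1\mu\int_0^\mu R_J(s)\dd s,\qquad V_J(\mu)=1+P_J(\mu)-\mu.
\end{equation}
The Poissonian values are $P_J(\mu)=\mu$ and $V_J(\mu)=1$. Let $\overline W(A)$ be the average of the truncated variance $W_J(A)$ over $J\in\cB$.

\subsection{Dense clusters}

We first bound the loss caused by the truncation.

\begin{lemma}\label{lem:clusters}
Let $\cE\subseteq\cB'$. Suppose that $\cE$ is empty, or that $V_J(A)\le2$ for all $J\in\cB\setminus\cE$. Then
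\[
\sum_{J\in\cB\setminus\cE}\bigl(V_J(A)-W_J(A)\bigr)
\le\sum_{J\in\cB\setminus\cE}P_J(1/A)+\frac1{32}\sum_{J\in\cB'\setminus\cE}V_J(A^{300})+600\,i\,|\cE|.
\]
\end{lemma}

\begin{proof}
Choose $\theta\in\T$ and $\sigma\in\{0,\dots,N-1\}$ independently and uniformly. The grid arcs of level $a$ are the dyadic intervals of length $2^{-a}$, rotated by $\theta$. The grid blocks are the $J(M,b)$ with $M\equiv\sigma\pmod{2^b}$. A box is a product $I\times J$ of a grid arc and a grid block. Its area is $\lambda(I)|J|$, and its count $Z$ is the number of $n\in J$ with $x_n\in I$. For a block $J$ and a function $\varphi$,
\begin{equation}\label{eq:gridavg}
\E\Bigl[\1_{\{J\text{ is a grid block}\}}\sum_{I:\ \lambda(I)|J|=\mu}\varphi\bigl(Z(I\times J)\bigr)\Bigr]
=\frac1\mu\int\varphi(Z_J(y,\mu))\dd y .
\end{equation}

Put $h=299i$. By \eqref{eq:param}, the first $h$ ancestors of a grid block in $\cB$ lie in $\cB'$. Discard each grid block in $\cB\setminus\cE$ that has one of these ancestors in $\cE$. The discarded blocks have total length at most $h\sum|J'|$, summed over the grid blocks $J'\in\cE$. The expectation of this quantity is $h|\cE|$. So the discarded blocks contribute at most $2h|\cE|$ to the left side of the lemma.

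Call a box heavy if it has area $A$, count $Z\ge B$, and its block is an undiscarded member of $\cB\setminus\cE$. For such a box $(Z-A)^2\le Z(Z-1)$. By \eqref{eq:gridavg}, it remains to bound the expectation of $\sum_{\rm heavy}Z(Z-1)$. This sum counts a heavy box together with an ordered pair of distinct indices in it.

Suppose the arc of the box has level $a$. The pairs whose points share a grid arc of level $a+2i$ lie in a box of area $1/A$ over the same block. In expectation they contribute at most $\sum_{\cB\setminus\cE}P_J(1/A)$.

For any other pair, let $v$ be the last level at which the two points share a grid arc. Then $v-2i<a\le v$. Given the pair, the level $a$ determines the box. Hence these pairs contribute at most $2i|\mathcal P|$, where $\mathcal P$ is the set of ordered pairs that lie in some heavy box.

A heavy box is contained in $h+1$ boxes of area $2^hA=A^{300}$, and their blocks belong to $\cB'\setminus\cE$. Each of them has $Z\ge2A^{300}$, so that $Z^2\le4(Z-A^{300})^2$. Therefore
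\[
(h+1)|\mathcal P|\le4\sum(Z-A^{300})^2,
\]
where the sum is over all boxes of area $A^{300}$ with block in $\cB'\setminus\cE$. Take expectations and use $8i/(h+1)\le1/32$.
\end{proof}

\subsection{The remaining fluctuations}

Extend $F_n(y)=\sharp\{m\le n:x_m<y\}-ny$ from $[0,1)$ to $\mathbb R$ with period $1$. For $a\ge0$ put
\[
U_a(n,y)=\sup_{[y,\,y+2^{-a}]}F_n,\qquad
G_a(n,y)=\bigl|U_{a+1}(n,y)-U_{a+1}(n,y+2^{-a-1})\bigr|.
\]
Since $\max(u,v)=(u+v+|u-v|)/2$, we have $\int G_a\dd y=2\int(U_a-U_{a+1})\dd y$. This telescopes to $\sum_a\int G_a(n,y)\dd y\le4nD_n^*$. The nonincreasing function
\[
\gamma(u)=\frac1{KN}\sum_{n\le3N}\sum_{a\ge0}\lambda\{y:G_a(n,y)>u\},
\]
which does not depend on $A$, therefore satisfies
\begin{equation}\label{eq:budget}
\int_0^\infty\gamma(u)\dd u\le\frac4{KN}\sum_{n\le3N}nD_n^*.
\end{equation}

\begin{lemma}\label{lem:moderate}
We have $\overline W(A)\ll A^{-1/2}+\Gamma$, where $\Gamma=\int_{A^{1/8}}^{A^{601}}\gamma(u)\dd u$.
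\end{lemma}

\begin{proof}
For $K/4<b\le K/2$ put $a=b-i$ and $\delta=2^{-a}$, so that $2^b\delta=A$. For $k\ge1$ and $\eta=2^{-k}$ define
\begin{align*}
\Delta_k^+(n,y)&=U_{a+k}(n,y+\delta)-U_{a+k}(n,y-\eta\delta),\\
\Delta_k^-(n,y)&=U_{a+k}(n,y+\delta-\eta\delta)-U_{a+k}(n,y).
\end{align*}
These compare two short windows at the ends of the arc $[y,y+\delta)$. The windows are outside the arc for $\Delta_k^+$ and inside it for $\Delta_k^-$.

When a function $E$ is added to $F_n$, the supremum over a window changes by an amount between the infimum and the supremum of $E$ on that window. Apply this with $E=F_{n'}-F_n$ for $n'>n$. If $Z$ is the number of $m\in(n,n']$ with $x_m\in[y,y+\delta)$, we obtain
\begin{equation}\label{eq:incr}
\begin{aligned}
\Delta_k^+(n',y)-\Delta_k^+(n,y)&\ge Z-(n'-n)\delta(1+2\eta),\\
\Delta_k^-(n',y)-\Delta_k^-(n,y)&\le Z-(n'-n)\delta(1-2\eta).
\end{aligned}
\end{equation}

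Each of the four windows arises from $[y-\delta,y+3\delta]$ by $k+2$ bisections. A bisection of an interval of length $2^{-a'}$ lowers the supremum of $F_n$ by at most a translate of $G_{a'}$. Hence $|\Delta_k^\pm|$ is at most the larger of two sums of $k+2$ such translates, and
\begin{equation}\label{eq:tail}
\frac1{KN}\sum_b\sum_{n\le3N}\lambda\{y:|\Delta_k^\pm(n,y)|>u\}\le2(k+2)\,\gamma\Bigl(\frac u{k+2}\Bigr).
\end{equation}
Now write $Z=Z_J(y,A)$ for $J=J(M,b)\in\cB$, and split $\overline W(A)$ into three parts.

\smallskip
\emph{Case 1: $|Z-A|\le4A^{1/4}$.} The contribution is at most $16A^{-1/2}$.

\smallskip
\emph{Case 2: $4\eta A<|Z-A|\le8\eta A$, where $\eta=2^{-k}$ and $1\le k\le3i/4$.} By \eqref{eq:incr}, one of $|\Delta_k^\pm(M,y)|$ and $|\Delta_k^\pm(M+2^b,y)|$ exceeds $\eta A$. Put $u_k=\eta A/(k+2)$, and note that $u_k\ge2A^{1/8}$. By \eqref{eq:tail} the contribution is
\[
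\ll\eta^2A\,k\,\gamma(u_k)\ll k^22^{-k}u_k\gamma(u_k)\ll k^22^{-k}\Gamma .
\]
The sum over $k$ is $O(\Gamma)$.

\smallskip
\emph{Case 3: $5A<Z<B$.} Fix $b$ and $y$, and put $\Delta(n)=\Delta_1^+(n,y)$ and $Y=B^2$. By \eqref{eq:tail}, the terms in which $|\Delta(M)|$ or $|\Delta(M+2^b)|$ exceeds $Y$ contribute $O(Y\gamma(Y/3))=O(\Gamma)$.

For the other terms we use the nondecreasing function
\[
\Phi(v)=\int_0^v|u|\,\1_{\{A/4\le|u|\le Y\}}\dd u,\qquad|\Phi|\le Y^2/2.
\]
By \eqref{eq:incr}, the interval $[\Delta(M),\Delta(M+2^b)]\subseteq[-Y,Y]$ has length $L\ge Z-2A>Z/2$. On at least half of it, $|u|\ge L/4\ge A/4$. Thus
\begin{equation}\label{eq:gain}
\Phi(\Delta(M+2^b))-\Phi(\Delta(M))\ge Z^2/32.
\end{equation}

On the other hand, \eqref{eq:incr} gives $\Delta(n+1)\ge\Delta(n)-2\delta$ for every $n$. So in one step $\Phi(\Delta(n))$ decreases by at most $4\delta\phi(|\Delta(n)|)$, where
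\[
\phi(v)=\min(v,Y)\1_{\{v>A/8\}}\le2\int_{A/16}^Y\1_{\{v>u\}}\dd u.
\]
The total variation of $\Phi(\Delta(n))$ over $N\le n\le3N$ is therefore at most $Y^2+8\delta\sum_{n\le3N}\phi(|\Delta(n)|)$. Each step lies in at most $2^b$ of the blocks $J(M,b)$. Hence the sum over $M$ of the absolute values of the left side of \eqref{eq:gain} is at most
\[
2^bY^2+8A\sum_{n\le3N}\phi(|\Delta(n)|).
\]
Integrate over $y$, sum over $b$, and divide by $A|\cB|$. By \eqref{eq:tail} and \eqref{eq:param}, the contribution is
\[
\ll Y^2N^{-1/2}+\int_{A/16}^Y\gamma(u/3)\dd u\ll A^{-1/2}+\Gamma.\qedhere
\]
\end{proof}

Put $A_j=2^{5000^j}$ for $j\ge1$. The intervals $[A_j^{1/8},A_j^{601}]$ are disjoint, so Lemma~\ref{lem:moderate} and \eqref{eq:budget} give the basic inequality.

\begin{proposition}\label{prop:main}
If $N=2^K$, $4\mid K$ and $A_{j_0}^{3000}\le N$, then every sequence satisfies
\[
\sum_{j=1}^{j_0}\overline W(A_j)\ll1+\frac1{N\log N}\sum_{n\le3N}nD_n^*.
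\]
\end{proposition}

\section{Lower bounds for the discrepancy}\label{sec:lower}

Fix $A=A_j$. Let $\cE$ consist of those $J\in\cB'$ for which $|R_J(s)-2s|>1/20$ for some $s\le A^{300}$. For all other $J$, \eqref{eq:PV} shows that $V_J(A)$ and $V_J(A^{300})$ lie in $[9/10,2]$, and that $P_J(1/A)\le1/10$. If $|\cE|=o(KN)$ as $K\to\infty$, then Lemma~\ref{lem:clusters} gives
\begin{equation}\label{eq:half}
\overline W(A)\ge\frac9{10}-\frac1{10}-\frac{2\cdot4}{32}-o(1)\ge\frac12
\end{equation}
for large $K$.

\begin{proof}[Proof of Theorem~\ref{thm:incompatible}]
Given a large value $K'$ of the parameter in \eqref{eq:aa}, take the multiple $K$ of $4$ with $K'-4\le K<K'$. Then all blocks of $\cB'$ occur in \eqref{eq:aa}. Since $R_J(s)$ is monotone in $s$, finitely many instances of \eqref{eq:aa} imply $|\cE|=o(KN)$. Thus \eqref{eq:half} holds for each fixed $j$. As $j_0$ is arbitrary in Proposition~\ref{prop:main},
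\[
\frac1{K'2^{K'}}\sum_{n\le2^{K'+1}}nD_n^*\to\infty
\]
along the given values of $K'$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:range}]
Let $x$ be $S$-Poissonian and let $A_j^{300}\le S$. By monotonicity in $s$, the set $\cE$ is empty for large $K$. Hence \eqref{eq:half} holds for $\gg\log\log S$ values of $j$, and Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pairwise}]
Pairwise independence gives $\E P_J(\mu)=\mu(1-1/|J|)$ and $\E V_J(\mu)=1-\mu/|J|$. Take expectations in Lemma~\ref{lem:clusters} with $\cE$ empty. Whenever $A_j^{3000}\le N$, we get
\[
\E\,\overline W(A_j)\ge1-A_j2^{-K/4}-A_j^{-1}-\frac18\ge\frac12.
\]
There are $\gg\log\log N$ such $j$. Proposition~\ref{prop:main} gives the claim for sums up to $3\cdot2^K$ with $4\mid K$. The general case follows because these values have bounded ratios.
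\end{proof}

\section{Construction of a pairwise independent sequence}\label{sec:pairwise}

We work in base $q=100$ throughout this section and the next.

\subsection{Permuting the digit positions}

Let $\tau$ be a bijection of $\mathbb N$. For $n\ge1$ let $n_1,n_2,\dots$ be the base-$q$ digits of $n-1$, starting with the units. Take independent uniform variables $\zeta_{i,k}\in\mathbb Z/q\mathbb Z$, and put
\[
\xi_i(n)=n_i+\zeta_{i,\lfloor(n-1)/q^i\rfloor}\bmod q,\qquad\eta_{\tau(i)}(n)=\xi_i(n).
\]
For each finite digit string $w$ take an independent uniform permutation $\pi_w$ of the digits. Following Owen \cite{Owen}, define
\[
X_n=\sum_{a\ge1}\pi_{\eta_1(n)\cdots\eta_{a-1}(n)}\bigl(\eta_a(n)\bigr)\,q^{-a}.
\]
Each $X_n$ is uniform, so almost surely it has a unique expansion. For $a,b\ge0$ put
\[
r(a,b)=\sharp\{i\le b:\tau(i)>a\},\qquad r'(a,b)=\sharp\{i>b:\tau(i)\le a\}.
\]
Then $r-r'=b-a$.

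Let $m\ne n$, and let $b$ be the largest $i$ with $m_i\ne n_i$. The digits $\xi_i(m)$ and $\xi_i(n)$ agree for $i>b$, differ for $i=b$, and are independent and uniform for $i<b$. Therefore
\begin{equation}\label{eq:agree}
\PP(X_m,X_n\text{ share their first }a\text{ digits})
=\1_{\{\tau(b)>a\}}\,q^{r(a,b-1)-(b-1)}
=\frac{q^{r(a,b)}-q^{r(a,b-1)}}{q^b-q^{b-1}} .
\end{equation}
Given that they share exactly $a$ initial digits, $(X_m,X_n)$ is uniformly distributed on the set of such pairs.

Now let $\tau$ be random and independent of the other choices. By \eqref{eq:agree}, the $X_n$ are pairwise independent provided that $\E q^{r(a,b)}=1+(q^b-1)q^{-a}$ for all $a,b\ge0$. This condition is equivalent to the two identities
\begin{align}
\E\bigl[q^{r(a,b)}-1\bigr]&=(q^b-1)q^{-a}\qquad(b\le a),\label{eq:up}\\
\E\bigl[q^{r'(a,b)}-1\bigr]&=(q^a-1)q^{-b}\qquad(a<b).\label{eq:down}
\end{align}

\subsection{A random permutation}

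For $c\ge0$ and $\ell,m\ge1$, the \emph{exchange} $(c,\ell,m)$ is the permutation of the interval $(c,c+\ell+m]$ that adds $m$ to its first $\ell$ elements and subtracts $\ell$ from the others. Its length is $\ell+m$.

\begin{lemma}\label{lem:tau}
There is a random product $\tau$ of disjoint exchanges, whose lengths are bounded in each realization, that satisfies \eqref{eq:up} and \eqref{eq:down}. The probability $p(c,\ell,m)$ that a given exchange occurs in $\tau$ is at most $q^{-\max(\ell,m)}$, and it vanishes unless $\ell=1$ or $\ell\ge2m$. For $K\ge1$ and $L\ge2$,
\begin{equation}\label{eq:cost}
\sum_{c+\ell\le K,\ \min(\ell,m)\le L}m\,q^\ell\,p(c,\ell,m)\ll K\log L.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a linear system.} For given $a,b$, all indices counted by $r$ in \eqref{eq:up}, or by $r'$ in \eqref{eq:down}, belong to a single exchange. The left sides of these identities are therefore sums over the exchanges, weighted by $p$.

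Put $\kappa=(q-1)^2/q$, $\epsilon_0=q/(q-1)$, and $\epsilon_e=1$ for $e\ge1$. Let $E$ be an interval of integers. Classifying the nonzero digit strings on $E$ by their first and last nonzero positions gives
\begin{equation}\label{eq:strings}
q^{|E|}-1=\kappa\sum_{j\le j',\ j,j'\in E}\epsilon_{j'-j}\,q^{j'-j}.
\end{equation}
We express everything through the functions
\[
\psi_{u,d}(a,b)=\kappa\,q^{-d}\,\1_{\{u\le\min(a,b),\ u+d>\max(a,b)\}}.
\]
The right side of \eqref{eq:up} is the sum of $\psi_{u,d}$ over $u\ge1$, $d\ge1$. The right side of \eqref{eq:down} is the sum over $u\ge1$, $d\ge2$.

For a single exchange and $a<b$, we have $r'=|E|$ with $E=\{j\in(c,c+m]:j\le a,\ j+\ell>b\}$. So \eqref{eq:strings} yields
\begin{equation}\label{eq:downexp}
q^{r'}-1=q^\ell\sum_{0\le e\le e'<m}\epsilon_e\,\psi_{c+1+e',\,\ell-e}.
\end{equation}
In the same way, for $b\le a$,
\begin{equation}\label{eq:upexp}
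q^{r}-1=q^m\sum_{0\le e\le e'<\ell}\epsilon_e\,\psi_{c+1+e',\,m-e}.
\end{equation}
Terms with $d\le1$ vanish in \eqref{eq:downexp}, and terms with $d\le0$ vanish in \eqref{eq:upexp}.

\smallskip
\emph{Step 2: solving \eqref{eq:down}.} Let $m$ run over the powers of $2$. Let $T_m$ be the probability measure on $\mathbb Z^2$ with mass $\epsilon_e/z_m$ at $(e',-e)$ for $0\le e\le e'<m$. The normalizing constant satisfies $z_m\ge\max(\epsilon_0,m^2/2)$. Note that $T_1$ is the unit mass at the origin, and set $T_{1/2}=T_1$. Put
\[
\Omega_1=\{(u,d):u\ge1,\ d\ge2\},\qquad\Omega_m=\{(u,d):\min(u,d)\ge4m\}\quad(m\ge2),
\]
and define
\[
g_m=T_{m/2}*\1_{\Omega_m}-T_{2m}*\1_{\Omega_{2m}}.
\]
The second convolution vanishes unless $\min(u,d)\ge6m$, and in that region the first one equals $1$. Both equal $1$ if $\min(u,d)\ge10m$. Hence $0\le g_m\le1$, and
\begin{equation}\label{eq:support}
g_m(u,d)\ne0\quad\Longrightarrow\quad u\ge1,\quad d\ge2m,\quad\min(u,d)<10m.
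\end{equation}
The sum $\sum_mT_m*g_m$ telescopes to $\1_{\Omega_1}$. For $\ell\ge2$ we set
\[
p(c,\ell,m)=q^{-\ell}g_m(c+1,\ell)/z_m
\]
if $m$ is a power of $2$, and $p(c,\ell,m)=0$ otherwise. By \eqref{eq:downexp} this gives \eqref{eq:down}. Exchanges with $\ell=1$ do not affect \eqref{eq:down}.

\smallskip
\emph{Step 3: solving \eqref{eq:up}.} Let $\chi(u,d)$ be the total coefficient of $\psi_{u,d}$ that the exchanges of Step 2 contribute through \eqref{eq:upexp}. For given $\ell$ and $m$, at most $\ell$ values of $c$ contribute. Thus
\[
0\le\chi(u,d)\le\sum_{\ell\ge2}\ \sum_{m\le\ell/2}\ell\,q^{m-\ell}\le2\sum_{\ell\ge2}\ell\,10^{-\ell}<1.
\]
For $\ell=1$, the right side of \eqref{eq:upexp} is $q^m\epsilon_0\psi_{c+1,m}$. So the choice
\[
p(c,1,m)=q^{-m}\bigl(1-\chi(c+1,m)\bigr)/\epsilon_0\qquad(m\ge1)
\]
gives \eqref{eq:up}.

\smallskip
\emph{Step 4: disjointness.} For each $c$, the exchanges of length $L$ have total weight at most $p_L=(L-1)10^{-L}$, and $\sum_{L\ge2}Lp_L<1$. Choose a length $L$ and a residue class modulo $L$, each such pair with probability $p_L$. With the remaining probability let $\tau$ be the identity. For each $c\ge0$ in the chosen class, independently perform at most one exchange on $(c,c+L]$, selecting $(c,\ell,m)$ with probability $p(c,\ell,m)/p_L$. This realizes the required probabilities.

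\smallskip
\emph{Step 5: the bound \eqref{eq:cost}.} The terms with $\ell=1$ contribute $O(K)$. By \eqref{eq:support}, each power of two $m\le L$ contributes at most $(m/z_m)\cdot20mK\le40K$ to the terms with $\ell\ge2$.
\end{proof}

\subsection{Discrepancy}

Take $\tau$ as in Lemma~\ref{lem:tau}, so that the $X_n$ are pairwise independent. Call a set of indices of the form $(kq^b,(k+1)q^b]$ an aligned block. On it, $(\xi_1,\dots,\xi_b)$ takes every value once and the later digits are constant. Hence it puts either $0$ or $q^{r(a,b)}$ points in each $q$-adic interval of length $q^{-a}$. If
\[
b\ge\beta(a):=\max\tau^{-1}(\{1,\dots,a\}),
\]
then it puts exactly $q^{b-a}$ points in each such interval.

For $a\le K$, let $e_a$ be the largest deviation from $nq^{-a}$ of the number of $X_1,\dots,X_n$ in such an interval, over all $n\le q^K$. Then
\begin{equation}\label{eq:ea}
e_a\le\min\bigl(q^{\beta(a)-a},\,q^{r(a,K)}\bigr),\qquad\max_{n\le q^K}nD_n^*\le1+q\sum_{a=1}^Ke_a.
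\end{equation}
The second bound comes from splitting $[0,t)$ according to the digits of $t$. In each realization $\beta(a)-a$ is bounded, so the sequence almost surely has low discrepancy.

It remains to estimate the expectation. If $\beta(a)>K$, then $r'(a,K)\ge1$, and so $q^{r(a,K)}\le2q^{K-a}(q^{r'(a,K)}-1)$. By \eqref{eq:up} and \eqref{eq:down}, the right side has expectation at most $2$. These indices contribute $O(K)$, as do those with $\beta(a)=a$.

Every other $a$ lies in an exchange $(c,\ell,m)$, and $\beta(a)=\min(a,c+m)+\ell\le K$. In particular $c+\ell\le K$. The sum of $q^{\beta(a)-a}$ over this exchange is at most $2mq^\ell$. By \eqref{eq:cost}, these indices contribute $O(K\log(2K))$ to $\E\sum_ae_a$. This completes the proof of Theorem~\ref{thm:pairwise}.

\section{Poissonian pair correlation in a bounded range}\label{sec:range}

We prove the upper bound in Theorem~\ref{thm:range}. Let $L=\lceil C\log S\rceil$, where $C$ is a large absolute constant. We take $L_1$ large in terms of $S$, and then $H$ large in terms of $S$ and $L_1$. Put $Q=q^H$. The sequence will interleave finitely many generalized van der Corput sequences \cite{Faure} in base $Q$.

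\subsection{A finite family of permutations}

Delete from $\tau$ every exchange that is longer than $L$ or is not contained in $[1,H]$. Let $(X'_n)$ be the resulting sequence. Then $f(n)=\lfloor QX'_{n+1}\rfloor$ is a random permutation of $\{0,\dots,Q-1\}$, which we extend with period $Q$. Put
\[
\disc f=\max_{0\le n,v\le Q}\bigl|\sharp\{0\le m<n:f(m)<v\}-nv/Q\bigr|.
\]
The argument after \eqref{eq:ea}, together with \eqref{eq:cost}, gives
\begin{equation}\label{eq:discf}
\E\disc f\ll H\log L.
\end{equation}

\begin{lemma}\label{lem:finite}
Let $J$ consist of $n$ consecutive integers, where $q^{L_1-1}\le n\le q^{H-L_1}$. For $1/(8S)\le s\le2S$,
\[
\left|\frac1n\,\E\,\sharp\left\{m\ne m'\in J:\frac{|f(m)-f(m')|}Q\le\frac sn\right\}-2s\right|\le\frac1{4S}.
\]
\end{lemma}

\begin{proof}
Let $a\le H-L$. An exchange that contributes to \eqref{eq:up} or \eqref{eq:down} contains $\min(a,b)$. So a contributing exchange is deleted only if its length exceeds $L$. Its contribution is at most
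\[
p(c,\ell,m)\,q^{\min(\ell,m)}\le q^{2-(\ell+m)/3},
\]
and at most $k^2$ exchanges of length $k$ contribute. Hence the deletion lowers the left side of \eqref{eq:up} or \eqref{eq:down} by $O(\vartheta^2)$, where $\vartheta=q^{-L/8}$. In \eqref{eq:up} the loss is also at most $q^{b-a}$. In both cases, $\E q^{r(a,b)}$ changes by $O\bigl(\vartheta(q^{b-a}+q^{(b-a)/2})\bigr)$.

Consider two distinct residues modulo $Q$ whose highest differing digit is in position $b$. By \eqref{eq:agree}, the corresponding points share their first $a$ digits with probability
\[
q^{-a}+O\bigl(\vartheta(q^{-a}+q^{-(a+b)/2})\bigr).
\]
Let $\rho\asymp s/n$, and choose $a_1$ with $q^{-a_1}\le\rho<q^{1-a_1}$. Then $a_1\le H-L$ because $L_1$ is large. Points sharing $a_1$ digits are within $\rho$ of each other. Points sharing exactly $a<a_1$ digits are within $\rho$ with conditional probability $O(q^{2a}\rho^2)$. Comparing with independent points, we find that the two points are within $\rho$ with probability
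\[
2\rho-\rho^2+O\bigl(\vartheta(\rho+\rho^{1/2}q^{-b/2})\bigr).
\]
For given $m\in J$, at most $\min(q^b,n)$ elements $m'\in J$ have a given value of $b$. Also $\sum_bq^{-b/2}\min(q^b,n)\ll\sqrt n$. Apply this with $\rho=s/n\pm2/Q$ to account for the rounding in $f$. The error in the lemma is $O(\vartheta S)+O_S(q^{-L_1})$, which is small enough by the choice of $C$ and $L_1$.
\end{proof}

Choose a list $f_0,\dots,f_{T-1}$ from the support of $f$, containing every element of the support. Choose the multiplicities so that the average over the list of any function bounded by $Q^2$ differs from its expectation by at most $1$. Indices of the list are read modulo $T$.

\subsection{Construction of the sequence}

For $n=\sum_{k\ge0}n_kQ^k$ with $0\le n_k<Q$, let
\[
z_n^{(\nu)}=\sum_{k\ge0}f_{\nu+k}(n_k)\,Q^{-k-1}.
\]
The digits are not eventually $Q-1$, because some member of the list fixes $0$. Put $P=HT$. For $0\le h<H$, $0\le\nu<T$, $e=hT+\nu$, $0\le v<q^h$ and $n\ge0$, define
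\[
x_{1+e+P(v+q^hn)}=\frac1P\left(e+\frac{v+z_n^{(\nu)}}{q^h}\right).
\]
This defines every term exactly once. For each $k\ge0$, the interval $[e/P,(e+1)/P)$ splits into cells of length $w=(Pq^hQ^k)^{-1}$. The terms in one such cell have indices in a residue class modulo $1/w$, and they form a rescaled copy of $z^{(\nu+k)}$.

\subsection{Discrepancy}

Splitting $[0,t)$ according to the base-$Q$ digits of $t$ shows that the first $n$ terms of $z^{(\nu)}$ satisfy
\[
nD_n^*\le1+\sum_{0\le k\le\log_Qn}(\disc f_{\nu+k}+1).
\]
Passing to $x$ adds only a bounded amount. The indices $\nu+k$ cycle through the list, so \eqref{eq:discf} gives
\[
\limsup_{N\to\infty}\frac{ND_N^*(x)}{\log N}\le\frac{\E\disc f+2}{H\log q}\ll\log L\ll\log\log S.
\]

\subsection{Poissonian pair correlation}

No digit position is moved by more than $L$. Hence each aligned block of $q^{a+L}$ terms of $z^{(\nu)}$ puts exactly $q^L$ points in every $q$-adic interval of length $q^{-a}$. It follows that, for large $N$,
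\begin{equation}\label{eq:local}
\text{any $N$ consecutive terms of $x$ put $O(q^L)$ points in any arc of length $1/N$.}
\end{equation}
This bound does not depend on $L_1$, $H$ or $T$.

Fix $M$, a large $N$, and $s\in[1/(4S),S]$. For all but $2L_1+1$ values of $h$ there is a $k$ for which $q^{L_1}\le Nw\le q^{H-L_1}$. The intervals belonging to one value of $h$ have total length $1/H$. By \eqref{eq:local}, the exceptional values of $h$ contribute $O_S(L_1/H)$ to $R_{M,N}(s)$.

For any other $h$, consider the cells of length $w$, for all $\nu$ together. The indices $M<n\le M+N$ in such a cell correspond to consecutive terms of $z^{(\nu+k)}$. Up to $O(1)$ terms, their indices form the same interval $J$ of length $\lfloor Nw\rfloor$ in every cell. By \eqref{eq:local}, these extra terms and the pairs that cross a cell boundary change the pair count by $O_S(1)$ per cell.

Moreover, $z_m^{(\nu+k)}$ is within $1/Q$ of $f_{\nu+k}(m)/Q$, and each member of the list governs the same number of cells. So Lemma~\ref{lem:finite} applies, with $s$ changed by $O_S(q^{-L_1})$. This value of $h$ contributes $(2s+\Theta)/H$, where $|\Theta|\le1/(4S)+O_S(q^{-L_1})$.

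Summing over $h$ gives $|R_{M,N}(s)-2s|\le1/(2S)$, by the choice of $L_1$ and $H$. For $s<1/(4S)$, monotonicity then gives an error of at most $1/S$. Thus $x$ is $S$-Poissonian, and Theorem~\ref{thm:range} is proved.

\section{Construction of a sequence with uniform PPC}\label{sec:uniform}

We prove Theorem~\ref{thm:uniform}. Replacing $\omega(N)$ by $\inf_{n\ge N}\omega(n)$, we may assume that $\omega$ is nondecreasing.

\subsection{Construction of the sequence}

Choose integers $0=t_0\le t_1\le\cdots$ that tend to infinity and satisfy $2^{t_j}\le\min(j+1,\omega(2^{j-1}))$ for $j\ge1$. To each dyadic interval $I$ of length $2^{-j}$ we assign a union $\mathcal A_I\subseteq\mathbb N$ of $2^{t_j}$ residue classes modulo $2^{j+t_j}$. We start with $\mathcal A_{[0,1)}=\mathbb N$.

The set $\mathcal A_I$ is also a union of $2^{t_{j+1}+1}$ classes modulo $2^{j+1+t_{j+1}}$. Give a uniformly random half of these classes to the left half of $I$, and the others to the right half. All these choices are independent.

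Each $n$ thereby determines a nested sequence of intervals, whose closures meet in a point $x_n$. Since $x_n$ is uniform, almost surely $x_n\in I$ if and only if $n\in\mathcal A_I$.

\subsection{Discrepancy}

Any $N$ consecutive integers contain $N2^{-j}+O(2^{t_j})$ elements of $\mathcal A_I$. Put $K=\lceil\log_2N\rceil$. Splitting $[0,t)$ into dyadic intervals gives
\[
ND_N^*(x_{M+1},\dots,x_{M+N})\ll\sum_{j\le K}2^{t_j}\ll\omega(N)\log N.
\]
Likewise, every arc of length $1/N$ contains $O(\log N)$ points of such a block.

\subsection{Poissonian pair correlation}

Fix $s>0$ and a block of length $N$. All estimates below are uniform in the position of the block. Condition on the sets $\mathcal A_I$ at level $j_0=\lfloor K/2\rfloor$. For $j\ge j_0$, let $\Pi_j$ be the expected number of ordered pairs of distinct indices in the block whose points share an interval of length $2^{-j}$. The count above gives $\Pi_{j_0}=(1+o(1))N^22^{-j_0}$. By Cauchy--Schwarz, $\Pi_j\ge N^22^{-j}-N$.

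Suppose that an interval holds $Z$ points of the block, and that its halves receive $Z_0$ and $Z_1$. Each class being distributed contains $z$ or $z+1$ indices of the block, for one integer $z$. The halves receive equally many classes. So $Z_0-Z_1$ is a sum of at most $Z$ random signs, one for each class with $z+1$ indices. These signs are negatively correlated, whence $\E[(Z_0-Z_1)^2\mid Z]\le Z$. This gives $\Pi_{j+1}\le\Pi_j/2$.

Put $r=t_{j_0}$, so that $r\to\infty$ and $r\ll\log K$. For $j\ge K-r$, each class being distributed contains at most one index of the block. Two such classes go to the same half with probability at least $(1-2^{-r})/2$. Hence $\Pi_{j+1}\ge(1-2^{-r})\Pi_j/2$ for these $j$. Together the estimates show that
\[
\Pi_j=(1+o(1))N^22^{-j}\qquad(j_0\le j\le K+r).
\]

By symmetry, two points that separate inside a given dyadic interval of level at least $j_0$ are independent and uniform on its two halves. We compare with $N^2$ pairs of independent uniform points. The pairs that separate inside an interval of level $j\in[j_0,K+r)$ make the same expected contribution in both models, up to a factor $1+o(1)$. In both models, the pairs that separate later contribute $o(N)$. The pairs that separate earlier must lie within $s/N$ of one of $2^{j_0}$ endpoints, and they contribute $O_s(2^{j_0}\log^2N)=o(N)$. So the conditional expectation of $R_{M,N}(s)$ is $2s+o(1)$.

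The choices made inside the $2^{j_0}$ intervals of level $j_0$ are independent. Changing those inside one interval changes $R_{M,N}(s)$ by $O_s(2^{-j_0}\log N)$. McDiarmid's inequality \cite{McDiarmid} gives, for each $\varepsilon>0$ and all large $N$,
\[
\PP\bigl(|R_{M,N}(s)-2s|>\varepsilon\bigr)\le\exp(-N^{1/3}).
\]
By the Borel--Cantelli lemma, almost surely $\max_{M\le N^3}|R_{M,N}(s)-2s|\to0$ for all rational $s$.

Finally, the first $2K$ binary digits of $x_n$ are periodic in $n$, with period at most $N^3$ when $N$ is large. Hence every $R_{M,N}(s)$ lies between $R_{M',N}(s-2/N)$ and $R_{M',N}(s+2/N)$ for some $M'\le N^3$. Monotonicity in $s$ now gives uniform PPC almost surely. This proves Theorem~\ref{thm:uniform}.

\section{Optimal discrepancy constants}\label{sec:constants}

Let $c^*$ be the infimum of $\limsup_NND_N^*/\log N$ over all sequences. The question in \cite{TZZ} is whether this infimum changes when PPC is imposed on initial segments. Our results do not address that question or the value of $c^*$, and they are confined to dimension one. They settle the corresponding problem for blocks. There the infimum becomes infinite, by Theorem~\ref{thm:incompatible}, and Theorem~\ref{thm:range} gives its order of growth in the range of the correlations. We have made no attempt to optimize the implied constants.

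\begin{openproblem}
Does $c(S)/\log\log S$ converge as $S\to\infty$, and if so, to what limit?
\end{openproblem}

\end{document}
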